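\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\newcommand{\proj}{\mathbf{proj}}
\newcommand{\K}{\mathcal K}
\newcommand{\m}{\mathfrak m}

\title{A short proof of the reduction theorem for $\tau$-rigid modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Eisele, Janssens and Raedschelders that a finite-dimensional algebra $A$ and its quotient by an ideal $I\subseteq (Z(A)\cap\rad A)\cdot A$ have the same $g$-vectors of two-term rigid and silting complexes, and the same mutation quiver. The proof works from the definitions and quotes no theorem of silting or $\tau$-tilting theory. It shows that isomorphisms and triangles of rigid two-term complexes can be lifted from $A/I$ to $A$, and that a two-term complex generates the homotopy category of projectives as soon as its reduction does. These lifting statements hold over any ring, for a nilpotent ideal of its center.
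\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Adachi, Iyama and Reiten~\cite{AIR} showed that the support $\tau$-tilting modules over a finite-dimensional algebra $A$ are a module-theoretic form of the two-term silting complexes, and that their mutation agrees with the silting mutation of Aihara and Iyama~\cite{AI}. To compute these objects, one often begins by replacing $A$ with a smaller algebra. A standard tool for this is the following theorem of Eisele, Janssens and Raedschelders~\cite[Theorem~4.1]{EJR}, which we reprove in this article.

\begin{theorem}[see Theorem~\ref{main} and Corollary~\ref{modules}]
\label{intromain}
Let $I\subseteq (Z(A)\cap\rad A)\cdot A$ be an ideal of $A$. Then $A$ and $A/I$ have the same $g$-vectors of two-term rigid complexes, the same $g$-vectors of two-term silting complexes, and the same mutation quiver of two-term silting complexes. The corresponding statements hold for indecomposable $\tau$-rigid modules and support $\tau$-tilting modules.
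\end{theorem}

Write a bar for reduction modulo $I$. The original proof starts from the equivalence
\begin{equation}
\label{vanishing}
\Hom(C,D[1])=0 \iff \Hom(\bar C,\bar D[1])=0
\end{equation}
for two-term complexes $C$ and $D$, which it obtains for one central element of square zero at a time. Kimura~\cite[Proposition~4.2]{Kimura} obtains it in a single step. This is the easy part, and we claim nothing new about it. The passage from~\eqref{vanishing} to the theorem in~\cite{EJR} rests on three structural results.
\begin{enumerate}
\item[(a)] A rigid two-term complex is determined by its $g$-vector \cite[Theorem~5.5]{AIR}. In~\cite{EJR} this is reproved by means of open orbits of an algebraic group.
\item[(b)] A rigid two-term complex is silting if and only if it has as many non-isomorphic indecomposable summands as $A$ \cite[Proposition~3.3]{AIR}. This depends on Bongartz completion, and on the theorem that the summands of a silting complex give a basis of the Grothendieck group.
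\item[(c)] The mutation quiver is the Hasse quiver of the silting order \cite[Theorem~2.35]{AI}.
\end{enumerate}

Later proofs also rely on structure theory. Kimura~\cite{Kimura} and van Garderen~\cite{vG}, who work over complete local rings, complete rigid complexes to silting complexes. The recent direct proof of Hu, Liu and Zhao~\cite[Proposition~2.1]{HLZ} uses Bongartz completion, the basis theorem and~(b). Fushimi~\cite[Corollary~5.1]{Fushimi} goes through dg algebras and simple-minded collections. In another direction, Demonet, Iyama, Reading, Reiten and Thomas~\cite[Corollaries~5.20 and~5.21]{DIRRT} show that $A$ and $A/I$ have the same lattice of torsion classes, and Chan and Demonet~\cite[Proposition~7.1]{CD} give an elementary proof of this. To get back to Theorem~\ref{intromain} one must still match the functorially finite torsion classes and relate them to silting complexes and $g$-vectors; see~\cite[Proposition~4.5]{AHIKM} for the statement on $g$-fans.

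The proof given here uses none of these results, and it does not reprove them. It replaces (a), (b) and (c) by three observations, each proved in a few lines. Put $\m=Z(A)\cap\rad A$.
\begin{enumerate}
\item[(a$'$)] If $\bar C\cong\bar D$ is rigid, then a degreewise lift of the isomorphism can be corrected to a chain map without changing it modulo $\m$. Hence $C\cong D$.
\item[(b$'$)] If $\bar C$ generates, then the endomorphism ring $B$ of $A$ in the Verdier quotient by $C$ satisfies $B=\m B$. Hence $B=0$, which says that $C$ generates.
\item[(c$'$)] An arrow of the mutation quiver is given by a triangle of two-term complexes. Its connecting morphism is a single map of projective modules, so it lifts.
\end{enumerate}

The idea behind (a$'$) comes from Rickard's work on lifting tilting complexes~\cite{Rickard}, which Eisele~\cite{Eisele} and Gnedin~\cite{Gnedin} extended to silting complexes. The description of mutation by triangles in (c$'$) is standard. The ring $B$ in (b$'$) is a universal localization of $A$, by Neeman and Ranicki~\cite{NR}; this suggests the argument but is not used in it. Generation under change of rings has been studied in the derived category of modules by Breaz~\cite{Breaz} and in~\cite{Gnedin}. To our knowledge, the argument (b$'$) is new, as is the resulting derivation of Theorem~\ref{intromain} from the definitions.

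Section~\ref{prelims} fixes the definitions, Section~\ref{lifts} contains the lifting statements, and Section~\ref{reduction} deduces the theorem.

\section{Preliminaries}
\label{prelims}

Let $A$ be a finite-dimensional algebra over an arbitrary field $k$, with center $Z(A)$. We write $\proj_A$ for the category of finitely generated projective right $A$-modules, $P_1,\dots,P_l$ for its indecomposable objects up to isomorphism, and $\K(A)$ for its bounded homotopy category, which is a Krull--Schmidt category. Morphisms, isomorphisms and summands of complexes are taken in the homotopy category. For a complex $C$, we write $\add C$ for the summands of finite direct sums of copies of $C$, and $\thick C$ for the smallest thick subcategory containing $C$. We say that $C$ \emph{generates} if $\thick C=\K(A)$, or equivalently if $A\in\thick C$.

We use the Verdier quotient of $\K(A)$ by a thick subcategory $\mathcal S$ in its textbook form \cite[\S2.1]{Neeman}. There is a triangle functor $\K(A)\to\K(A)/\mathcal S$ which is the identity on objects and sends precisely the objects of $\mathcal S$ to zero. Every morphism of the quotient is a fraction $fs^{-1}$ of morphisms coming from $\K(A)$.

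\subsection{Two-term silting complexes}

A \emph{two-term complex} is a complex $C=(P\xrightarrow{\alpha}Q)$ with $P,Q\in\proj_A$ placed in degrees $-1$ and $0$. Thus $C$ is the cone of $\alpha$. Summands of two-term complexes are again two-term up to isomorphism, as one sees on minimal complexes.

\begin{definition}
A two-term complex $C$ is \emph{rigid} if $\Hom(C,C[1])=0$, and \emph{silting} if it is rigid and generates. Its \emph{$g$-vector} is the coordinate vector of $[Q]-[P]\in K_0(\proj_A)$ in the basis $[P_1],\dots,[P_l]$.
\end{definition}

Given a second two-term complex $D=(R\xrightarrow{\beta}S)$, put
\[
W=\Hom_A(P,R)\oplus\Hom_A(Q,S),\qquad V=\Hom_A(P,S),
\]
and consider, as in~\cite{EJR}, the $Z(A)$-linear map
\begin{equation}
\label{partial}
\partial\colon W\to V,\qquad (x,y)\mapsto y\alpha-\beta x .
\end{equation}
By the definition of a chain map, $\ker\partial$ is the set of chain maps $C\to D$, and $V$ is the set of chain maps $C\to D[1]$. By the definition of a homotopy, $\coker\partial=\Hom(C,D[1])$.

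\begin{definition}
Let $T=X\oplus U$ be a basic two-term silting complex with $X$ indecomposable. Take a triangle
\begin{equation}
\label{exchange}
X\xrightarrow{f}E\to Y\to X[1],\qquad E\in\add U,
\end{equation}
in which $f$ is a minimal left $\add U$-approximation. This means that every morphism $X\to U$ factors through $f$, and that every $\varphi\in\End(E)$ with $\varphi f=f$ is invertible. Then $Y\oplus U$ is the \emph{left mutation} of $T$ at $X$. The \emph{mutation quiver} $\mathcal Q_2(A)$ has the isomorphism classes of basic two-term silting complexes as vertices, and an arrow $T\to T'$ if $T'$ is a left mutation of $T$.
\end{definition}

When both vertices are given, the conditions on $f$ are automatic.

\begin{lemma}
\label{arrows}
Let $T$ and $T'$ be vertices of $\mathcal Q_2(A)$. There is an arrow $T\to T'$ if and only if there are decompositions $T\cong X\oplus U$ and $T'\cong Y\oplus U$, with $X$ indecomposable, and some triangle~\eqref{exchange}.
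\end{lemma}

\begin{proof}
Only sufficiency needs proof. Since $T'$ is rigid, $\Hom(Y[-1],U)=0$, so every morphism $X\to U$ factors through $f$. If $\varphi f=f$, then $1-\varphi$ factors through $Y$. As $T'$ is basic, $Y$ and $E$ have no indecomposable summand in common. Hence $1-\varphi\in\rad\End(E)$, and $\varphi$ is invertible.
\end{proof}

\subsection{Support $\tau$-tilting modules}

A finitely generated module $M$ is \emph{$\tau$-rigid} if $\Hom_A(M,\tau M)=0$, where $\tau$ is the Auslander--Reiten translate. It is \emph{support $\tau$-tilting} if, in addition, the number of isomorphism classes of its indecomposable summands equals that of its composition factors. We need the following dictionary only to restate the result for modules in Corollary~\ref{modules}.

\begin{theorem}[{\cite[Theorem~3.2, Lemma~3.4, Corollary~3.9]{AIR}}]
\label{dictionary}
Let $k$ be algebraically closed. On isomorphism classes, $H^0$ induces a bijection from the indecomposable rigid two-term complexes other than $P_1[1],\dots,P_l[1]$ to the indecomposable $\tau$-rigid modules. It also induces an isomorphism from $\mathcal Q_2(A)$ to the mutation quiver of basic support $\tau$-tilting modules.
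\end{theorem}

In both cases, the $g$-vector of a module is that of the corresponding complex.

\section{Lifts of two-term complexes of projective modules}
\label{lifts}

Put $\m=Z(A)\cap\rad A$ and fix an ideal $I\subseteq\m A$ of $A$. Let $\bar A=A/I$, and denote the functor $-\otimes_A\bar A$ by a bar. It induces a triangle functor $\K(A)\to\K(\bar A)$. We use two elementary facts.
\begin{enumerate}
\item[(N)] If $M$ is any $Z(A)$-module with $M=\m M$, then $M=0$.
\item[(L)] Every object of $\proj_{\bar A}$ is isomorphic to some $\bar P$ with $P\in\proj_A$. For $P,S\in\proj_A$, the map $\Hom_A(P,S)\to\Hom_{\bar A}(\bar P,\bar S)$ is surjective, and its kernel lies in $\m\Hom_A(P,S)$.
\end{enumerate}
Fact (N) holds because $\m$ is nilpotent. For (L), the inclusion $I\subseteq\rad A$ shows that $\bar P_1,\dots,\bar P_l$ are the distinct indecomposable projective $\bar A$-modules. When $P=A$, the map in (L) is $S\to S/SI$, and $SI\subseteq S\m$. The general case follows by taking sums and summands.

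By (L), every two-term complex over $\bar A$ lifts to a two-term complex over $A$.

\begin{proposition}
\label{lifting}
Let $C,D,X,Y,E$ be two-term complexes over $A$.
\begin{enumerate}
\item $\Hom(C,D[1])=0$ if and only if $\Hom(\bar C,\bar D[1])=0$.
\item If $\bar C$ is rigid and $\bar C\cong\bar D$, then $C\cong D$.
\item If $\bar E$ is rigid and there is a triangle $\bar X\to\bar E\to\bar Y\to\bar X[1]$, then there is a triangle $X\to E\to Y\to X[1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\partial\colon W\to V$ be the map~\eqref{partial} for $C$ and $D$, and let $\bar\partial$ be the one for $\bar C$ and $\bar D$.

(1) If $\partial$ is surjective, then so is $\bar\partial$, by (L). If $\bar\partial$ is surjective, then (L) gives $V=\partial W+\m V$, so $\coker\partial=0$ by (N).

(2) By (L), there is $w\in W$ whose reduction is a homotopy equivalence $\bar C\to\bar D$, and then $\partial w\in\m V$. By (1), $\partial$ is surjective, so $\m V=\partial(\m W)$. Choose $w'\in\m W$ with $\partial w'=\partial w$. Then $w-w'$ is a chain map $C\to D$; let $(G,d)$ be its cone. Modulo $\m A\supseteq I$ this chain map equals $w$, so $G/G\m$ is contractible. As the terms of $G$ are projective, a contracting homotopy lifts to an $A$-linear map $s\colon G\to G$ of degree $-1$. The chain map $1-ds-sd$ is homotopic to the identity, and it is nilpotent because its image lies in $G\m$. Hence $G\cong0$, and $w-w'$ is an isomorphism.

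(3) The morphism $\bar Y\to\bar X[1]$ is represented by a module homomorphism $\bar Y^{-1}\to\bar X^0$. By (L), it lifts to a morphism $h\colon Y\to X[1]$. The complex $E'=\cone(h)[-1]$ lies in a triangle $X\to E'\to Y\xrightarrow{h}X[1]$, and it is two-term because its terms are $X^i\oplus Y^i$. Reducing this triangle gives $\bar E'\cong\bar E$, so $E'\cong E$ by (2).
\end{proof}

The next statement does not require rigidity.

\begin{proposition}
\label{generation}
A two-term complex $C=(P\xrightarrow{\alpha}Q)$ generates $\K(A)$ if and only if $\bar C$ generates $\K(\bar A)$.
\end{proposition}

\begin{proof}
If $A\in\thick C$, then $\bar A\in\thick\bar C$, because reduction is a triangle functor.

Conversely, suppose that $\bar C$ generates, and let $\mathcal T=\K(A)/\thick C$. The morphism $\alpha$ is invertible in $\mathcal T$, since its cone is $C$. Multiplication by an element of $Z(A)$ commutes with all morphisms of $\K(A)$, hence with all fractions, so $\mathcal T$ is $Z(A)$-linear. Consider the additive functor
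\[
F=\Hom_{\mathcal T}(A,-)\big/\m\Hom_{\mathcal T}(A,-)
\]
from $\proj_A$ to abelian groups. It inverts $\alpha$, and it kills $z\varphi$ for all $z\in\m$ and all morphisms $\varphi$. By (L), it therefore factors through an additive functor $\bar F$ on $\proj_{\bar A}$, which inverts $\bar\alpha$.

The complexes in $\K(\bar A)$ that become acyclic when $\bar F$ is applied termwise form a thick subcategory. This subcategory contains $\bar C$, and hence $\bar A$. Thus $F(A)=0$, and (N) gives $\End_{\mathcal T}(A)=0$. So $A$ is zero in $\mathcal T$, that is, $A\in\thick C$.
\end{proof}

\section{Reduction modulo central elements}
\label{reduction}

We keep the notation of Section~\ref{lifts}, and compute $g$-vectors over $\bar A$ in the basis $[\bar P_1],\dots,[\bar P_l]$.

\begin{theorem}
\label{main}
Let $I\subseteq(Z(A)\cap\rad A)\cdot A$ be an ideal of $A$. Then $C\mapsto\bar C$ is a bijection between the isomorphism classes of rigid two-term complexes over $A$ and over $A/I$, and it preserves $g$-vectors. Such a complex $C$ is indecomposable, basic or silting if and only if $\bar C$ has the same property. The bijection induces an isomorphism of quivers $\mathcal Q_2(A)\cong\mathcal Q_2(A/I)$.
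\end{theorem}

\begin{proof}
Two-term complexes lift, so Proposition~\ref{lifting}(1) shows that the map is well defined and surjective. It is injective by Proposition~\ref{lifting}(2); in particular, only the zero complex reduces to zero. It preserves $g$-vectors because $P_i$ reduces to $\bar P_i$.

Let $C$ be rigid. By lifting the summands, we can write any decomposition of $\bar C$ as $\bar C\cong\bar X\oplus\bar U$ with $X$ and $U$ two-term. Then $C\cong X\oplus U$ by Proposition~\ref{lifting}(2). It follows that $C$ is indecomposable if and only if $\bar C$ is. Reduction therefore matches the indecomposable summands of $C$ and $\bar C$, with their multiplicities. So it matches $\add C$ with $\add\bar C$, and $C$ is basic if and only if $\bar C$ is. By Proposition~\ref{generation}, $C$ is silting if and only if $\bar C$ is.

This identifies the vertices of the two quivers. By Lemma~\ref{arrows}, an arrow $T\to T'$ amounts to decompositions of $T$ and $T'$ together with a triangle~\eqref{exchange}. Such data over $A$ reduce to such data over $\bar A$. Conversely, given such data for $\bar T$ and $\bar T'$, the decompositions and the middle term of the triangle lift by the previous paragraph, and Proposition~\ref{lifting}(3) supplies the triangle. Hence the arrows correspond as well.
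\end{proof}

The silting order, in which $T\geq T'$ means $\Hom(T,T'[1])=0$, is preserved and reflected too, by Proposition~\ref{lifting}(1). For modules we obtain the following.

\begin{corollary}
\label{modules}
Let $k$ be algebraically closed and let $I$ be as in Theorem~\ref{main}. Then $M\mapsto M/MI$ induces a bijection between the indecomposable $\tau$-rigid modules over $A$ and over $A/I$, and an isomorphism between the mutation quivers of basic support $\tau$-tilting modules. Both preserve $g$-vectors.
\end{corollary}

\begin{proof}
Reduction sends $P_i[1]$ to $\bar P_i[1]$, and $H^0(\bar C)\cong H^0(C)/H^0(C)I$ for every two-term complex $C$. Now combine Theorems~\ref{dictionary} and~\ref{main}.
\end{proof}

\begin{remark}
Propositions~\ref{lifting} and~\ref{generation} use nothing about $A$ and $I$ except (N), (L) and the nilpotence of $\m$. These hold for any ring $A$, any nilpotent ideal $\m$ of $Z(A)$ and any ideal $I\subseteq\m A$, because idempotent matrices lift modulo nilpotent ideals. In this generality, reduction is therefore still a bijection on isomorphism classes of rigid two-term complexes, and on those of two-term silting complexes. The earlier arguments do not apply there. A stably free module that is not free shows that a rigid complex need not be determined by its class in $K_0$, and the approximations used to complete rigid complexes need not exist \cite[\S2]{Kimura}.

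Nilpotence cannot be replaced by completeness in Proposition~\ref{generation}. For $A=k[[t]]$, the complex $A\xrightarrow{t}A$ does not generate, although its reduction modulo $t$ does. So the proof above does not cover Kimura's extension of the theorem to complete local base rings.
\end{remark}

\end{document}
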